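\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\RL}{\mbox{$\mathcal{R}$\L}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\x}{\mathbf{x}}

\title{An elementary approach to limits in the logic\\ of Riesz spaces with strong unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the logic \RL\ of Riesz MV-algebras, in which Di Nola, Lapenta and
Leu\c stean characterized the uniform convergence of term functions by means of
provability. Their proof depends on the standard completeness of \RL\ and on
Dini's theorem. We replace both by one short argument about an ideal of the
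Lindenbaum-Tarski algebra. The resulting proof uses no lattice-ordered groups, no
Riesz spaces and no topology, and it applies unchanged to an arbitrary theory.
\end{abstract}

\section*{Introduction}

In this paper we give an elementary proof of the main result of Di Nola, Lapenta
and Leu\c stean on the logic \RL\ \cite[Theorem 2.8]{DLL}. It says that the term
functions of a sequence of formulas $\varphi_n$ converge uniformly to the term
function of $\varphi$ exactly when $\varphi\leftrightarrow\varphi_n$ is provable to
a degree that tends to $1$, and that this is also equivalent to a strong form of
order convergence.

Recall that \RL\ has the connectives $\neg$, $\to$ and $\nabla_r$, for $r\in[0,1]$,
the rule of modus ponens, and the following axioms, where $r\ominus q=\max(r-q,0)$:

\smallskip
(L1) $\varphi\to(\psi\to\varphi)$

(L2) $(\varphi\to\psi)\to((\psi\to\chi)\to(\varphi\to\chi))$

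(L3) $((\varphi\to\psi)\to\psi)\to((\psi\to\varphi)\to\varphi)$

(L4) $(\neg\psi\to\neg\varphi)\to(\varphi\to\psi)$

(R1) $\nabla_r(\varphi\to\psi)\leftrightarrow(\nabla_r\varphi\to\nabla_r\psi)$

(R2) $\nabla_{r\ominus q}\varphi\leftrightarrow(\nabla_q\varphi\to\nabla_r\varphi)$

(R3) $\nabla_r\nabla_q\varphi\leftrightarrow\nabla_{rq}\varphi$

(R4) $\nabla_1\varphi\leftrightarrow\varphi$.
\smallskip

The first four axioms define \L ukasiewicz logic, whose algebras are Chang's
MV-algebras \cite{Cha}. Mundici showed that these form a category equivalent to that
of Abelian lattice-ordered groups with strong unit \cite{Mun}. The whole system is
due to Di Nola and Leu\c stean \cite{DL}, who proved its \emph{standard
completeness}: every formula valid in $[0,1]$ is a theorem. To do so they pass to the
group given by Mundici's equivalence, make it a Riesz space, translate equations into
quasi-identities, and apply the theorem that a quasi-identity true in $\mathbb R$ is
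true in all Riesz spaces \cite{LvA}. The proof in \cite{DLL} rests on this result,
which turns inequalities between functions into theorems, and on Dini's theorem,
which turns pointwise convergence into uniform convergence.

A statement about limits tolerates a small error, so it needs less than standard
completeness. Completeness up to an arbitrarily small error goes back to Pavelka
\cite{Pav}. H\'ajek proves it by checking that the provability degree in a complete
theory commutes with the connectives \cite[Section 3.3]{Haj}, and Freytes derives it
from the injectivity of the MV-algebra $[0,1]$ \cite{Fre}. For continuous logic, Ben
Yaacov \cite[Section 1]{BY} and Jana and Prateek \cite{JP} deduce it from standard
completeness. Our argument belongs to this line of work. The observation we add is
that it can be run for a whole decreasing sequence at no more cost than for one
formula. It then does the work of both completeness and Dini's theorem.

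Section \ref{sec:pre} lists the algebraic facts we assume, which concern only the
order and the quotients of an MV-algebra. In Section \ref{sec:bounds} we prove the
uniform bound just described, Proposition \ref{pro:bound}. In Section
\ref{sec:limits} we derive the theorem from it and give the sources of the individual
steps. Finally, Section \ref{sec:theories} extends the theorem to arbitrary theories,
for which standard completeness fails.

\section{Preliminaries on Riesz MV-algebras}\label{sec:pre}

An \emph{MV-algebra} is a commutative monoid $(A,\oplus,0)$ with a unary operation
${}^*$ such that
\[
x^{**}=x,\qquad x\oplus 0^*=0^*,\qquad (x^*\oplus y)^*\oplus y=(y^*\oplus x)^*\oplus x .
\]
We put $1=0^*$, $x\ominus y=(x^*\oplus y)^*$ and
$d(x,y)=(x\ominus y)\oplus(y\ominus x)$. For $m\in\mathbb N$, $mx$ is the
$\oplus$-sum of $m$ copies of $x$. We write $x\le y$ if $x\ominus y=0$. We shall use
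the following rules \cite[Section 1.1]{CDM}:
\begin{itemize}
\item[(M1)] $\le$ is a lattice order with bounds $0$ and $1$, preserved by $\oplus$
and reversed by ${}^*$, and $x\wedge y=x\ominus(x\ominus y)$;
\item[(M2)] $(x\ominus y)\ominus z=x\ominus(y\oplus z)$, so that $x\ominus y\le z$,
$x\le y\oplus z$ and $x\ominus z\le y$ are equivalent;
\item[(M3)] $(x\ominus y)\wedge(y\ominus x)=0$.
\end{itemize}
Note that (M3) follows quickly from (M1). If $z=x\vee y$, then $t\mapsto z\ominus t$
is an order-reversing involution of $[0,z]$, and hence
$(x\ominus y)\wedge(y\ominus x)\le(z\ominus y)\wedge(z\ominus x)=z\ominus(y\vee x)=0$.

A \emph{Riesz MV-algebra} \cite{DL} is an MV-algebra $R$ with operations
$x\mapsto rx$, for $r\in[0,1]$, such that
\begin{equation}\label{eq:rmv}
r(x\ominus y)=rx\ominus ry,\quad (r\ominus q)x=rx\ominus qx,\quad
r(qx)=(rq)x,\quad 1x=x .
\end{equation}
The basic example is $[0,1]$, with $x\oplus y=\min(1,x+y)$, $x^*=1-x$ and the real
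product. In any $R$ we write $\ov r$ for the constant $r1$. By the last three
identities, $r\mapsto\ov r$ preserves $\ominus$, the scalars and $1$. Since
$x^*=1\ominus x$ and $x\oplus y=(x^*\ominus y)^*$, it is a homomorphism $[0,1]\to R$.
Here and below, homomorphisms are those of Riesz MV-algebras; in particular
$h(\ov r)=r$ for every homomorphism $h:R\to[0,1]$.

An \emph{ideal} is a downward closed set $I$ that contains $0$ and is closed under
$\oplus$. The relation $d(x,y)\in I$ is a congruence of MV-algebras whose zero class
is $I$ \cite[Section 1.2]{CDM}. It also respects the scalars, because
\eqref{eq:rmv} gives $rx\ominus ry=r(x\ominus y)\le x\ominus y$. Thus $R/I$ is a Riesz
MV-algebra. If $1\notin I$, then by Zorn's lemma $I$ lies in a maximal proper ideal
$M$. The quotient $R/M$ is \emph{simple}, that is, it has exactly two ideals. In a
simple algebra $0\ne1$, and
\begin{equation}\label{eq:simple}
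y\neq0\quad\text{implies}\quad my=1\ \text{ for some } m\ge1,
\end{equation}
since the elements lying below some multiple of $y$ form an ideal.

\section{The logic \RL\ and its limits}\label{sec:logic}

Let $V$ be the set of propositional variables. A formula $\psi$ has a \emph{term
function} $f_\psi:[0,1]^V\to[0,1]$, given by the projections on variables and by
\[
f_{\neg\psi}=1-f_\psi,\qquad f_{\psi\to\chi}=\min(1,1-f_\psi+f_\chi),\qquad
f_{\nabla_r\psi}=1-r(1-f_\psi).
\]
With this common domain, a sequence of formulas may involve infinitely many variables.
We abbreviate $\neg\nabla_r\neg\psi$ by $\Delta_r\psi$, and
$\neg((\psi\to\chi)\to\neg(\chi\to\psi))$ by $\psi\leftrightarrow\chi$. We fix a
theorem $\eta$ and put $\eta_r=\Delta_r\eta$.

The \emph{Lindenbaum-Tarski algebra} $RL$ consists of the classes $[\psi]$ of provably
equivalent formulas, with $[\psi]^*=[\neg\psi]$,
$[\psi]\oplus[\chi]=[\neg\psi\to\chi]$, $r[\psi]=[\Delta_r\psi]$ and $1=[\eta]$. We
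need two facts about it, and neither involves standard completeness.
\begin{itemize}
\item[(A)] $RL$ is a Riesz MV-algebra in which $[\psi]\le[\chi]$ iff
$\vdash\psi\to\chi$. Moreover, $[\eta_r]=\ov r$ and
$[\psi\leftrightarrow\chi]=d([\psi],[\chi])^*$.
\item[(B)] The homomorphisms $RL\to[0,1]$ are exactly the maps
$[\psi]\mapsto f_\psi(\x)$, with $\x\in[0,1]^V$.
\end{itemize}
Fact (A) is the usual syntactic construction of \cite[Chapter 4]{CDM} and
\cite[Section 6]{DL}; the axioms (R1)--(R4) are the identities \eqref{eq:rmv} written
for the dual operations. The maps in (B) are well defined because the axioms take the
value $1$ and modus ponens preserves it. Conversely, if $h$ is a homomorphism and
$\x=(h([v]))_{v\in V}$, then $h([\psi])=f_\psi(\x)$ by induction on $\psi$.

As in \cite{DLL}, the words \emph{increasing} and \emph{decreasing} are meant in the
weak sense.

\subsection{From ideals to uniform bounds}\label{sec:bounds}

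We begin with two lemmas.

\begin{lem}\label{lem:compare}
In an MV-algebra, if $m(x\ominus y)=1$ for some $m\in\mathbb N$, then $y\le x$.
\end{lem}
\begin{proof}
Put $u=x\ominus y$ and $w=y\ominus x$. By (M1) and (M3),
$w\ominus(w\ominus u)=w\wedge u=0$, that is, $w\le w\ominus u$. Iterating and using
(M2), we get $w\le w\ominus mu=w\ominus1=0$.
\end{proof}

\begin{lem}\label{lem:simple}
If $S$ is a simple Riesz MV-algebra, then the homomorphism $r\mapsto\ov r$ from
$[0,1]$ to $S$ is bijective.
\end{lem}
\begin{proof}
If $q<r$, then some multiple of $\ov r\ominus\ov q=\ov{r-q}$ equals $1$. Hence
$\ov r\ne\ov q$, and the map is injective.

By \eqref{eq:simple} and Lemma \ref{lem:compare}, $x\not\le y$ implies $y\le x$, so
$S$ is totally ordered. Given $x\in S$, let $s=\sup\{r\in[0,1]\mid\ov r\le x\}$. Then
\[
\ov s\ominus\ov\delta=\ov{s\ominus\delta}\ \le\ x\ \le\
\ov{s\oplus\delta}=\ov s\oplus\ov\delta\qquad\text{for all }\delta\in(0,1].
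\]
Let $y$ be either $x\ominus\ov s$ or $\ov s\ominus x$. By (M2), $y\le\ov\delta$ for
all such $\delta$. Taking $\delta=1/(2m)$, we get $my\le\ov{1/2}<1$ for all $m\ge1$,
so $y=0$ by \eqref{eq:simple}. Therefore $x=\ov s$.
\end{proof}

The next proposition takes the place of both standard completeness and Dini's theorem.

\begin{pro}\label{pro:bound}
Let $(b_n)_n$ be a decreasing sequence in a Riesz MV-algebra $R$ and let
$\varepsilon\in(0,1]$. If $\inf_n h(b_n)<\varepsilon$ for every homomorphism
$h:R\to[0,1]$, then $b_k\le\ov\varepsilon$ for some $k$.
\end{pro}
\begin{proof}
The elements $\ov\varepsilon\ominus b_n$ increase with $n$, so
\[
I=\{x\in R\mid x\le m(\ov\varepsilon\ominus b_n)\text{ for some }m,n\in\mathbb N\}
\]
is an ideal. Suppose that $1\notin I$, and take a maximal ideal $M\supseteq I$. By
Lemma \ref{lem:simple} we have a homomorphism $h:R\to R/M\simeq[0,1]$ that vanishes on
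$I$. Then $\varepsilon\ominus h(b_n)=0$, that is, $h(b_n)\ge\varepsilon$ for all $n$,
contrary to the hypothesis. Hence $m(\ov\varepsilon\ominus b_k)=1$ for some $m$ and
$k$, and Lemma \ref{lem:compare} gives $b_k\le\ov\varepsilon$.
\end{proof}

\subsection{An algebraic approach to limits}\label{sec:limits}

We can now prove the theorem of Di Nola, Lapenta and Leu\c stean.

\begin{teo}[{\cite[Theorem 2.8]{DLL}}]\label{teo:main}
For formulas $\varphi$ and $\varphi_n$ $(n\in\mathbb N)$ of \RL, these conditions are
equivalent:
\begin{itemize}
\item[(i)] $f_{\varphi_n}\to f_\varphi$ uniformly;
\item[(ii)] for every $r\in[0,1)$ there is $k$ such that
$\vdash\eta_r\to(\varphi\leftrightarrow\varphi_n)$ whenever $n\ge k$;
\item[(iii)] some decreasing sequence $([\psi_n])_n$ in $RL$ satisfies
$\inf_n f_{\psi_n}(\x)=0$ for all $\x$ and $d([\varphi_n],[\varphi])\le[\psi_n]$ for
all $n$;
\item[(iv)] some increasing sequence $(r_n)_n$ in $[0,1]$ satisfies $\sup_n r_n=1$ and
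$\vdash\eta_{r_n}\to(\varphi\leftrightarrow\varphi_n)$ for all $n$.
\end{itemize}
\end{teo}
\begin{proof}
Put $a_n=d([\varphi_n],[\varphi])$ and let $h$ range over the homomorphisms
$RL\to[0,1]$. By (B), the numbers $h(a_n)$ are the values of
$|f_{\varphi_n}-f_\varphi|$. By (A),
\begin{equation}\label{eq:dict}
\vdash\eta_r\to(\varphi\leftrightarrow\varphi_n)\qquad\text{iff}\qquad
a_n\le\ov{1-r}.
\end{equation}

(i)$\Rightarrow$(iv) The numbers
$\varepsilon_n=\min\bigl(1,\,2^{-n}+\sup_{j\ge n}\sup_h h(a_j)\bigr)$ decrease to $0$.
We have $a_n\le\ov{\varepsilon_n}$: this is trivial if $\varepsilon_n=1$, and otherwise
it is Proposition \ref{pro:bound} for the constant sequence $a_n,a_n,\dots$\ By
\eqref{eq:dict}, we may take $r_n=1-\varepsilon_n$.

(iv)$\Rightarrow$(iii) By \eqref{eq:dict}, we may take $\psi_n=\eta_{1-r_n}$.

(iii)$\Rightarrow$(ii) Let $r<1$. By (B), $\inf_n h([\psi_n])=0<1-r$ for every $h$.
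Proposition \ref{pro:bound} yields $k$ with $[\psi_k]\le\ov{1-r}$. For $n\ge k$ we get
$a_n\le[\psi_n]\le[\psi_k]\le\ov{1-r}$, and \eqref{eq:dict} applies.

(ii)$\Rightarrow$(i) If $r<1$, then by \eqref{eq:dict} we have $h(a_n)\le1-r$ for all
$h$ and all $n\ge k$.
\end{proof}

\begin{rem}[Sources of the argument]
The two easy implications, (iv)$\Rightarrow$(iii) and (ii)$\Rightarrow$(i), are as in
\cite{DLL}. The statements of both lemmas are known. Lemma \ref{lem:compare} appears
in logical form in \cite[Section 1]{BY}, as a consequence of the completeness of
\L ukasiewicz logic. It is used there, for one formula, in the same way as in
Proposition \ref{pro:bound}. Lemma \ref{lem:simple} is deduced in
\cite[Section 3]{DL} from the embeddability of simple MV-algebras in $[0,1]$. Our
proof of it adapts the classical cut argument behind Yosida's representation of Riesz
spaces \cite{LZ}, and the number $s$ is the provability degree of \cite{Pav,Haj}. In
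contrast with \cite{Haj,JP}, we never check that this number commutes with the
connectives, because $x\mapsto s$ is the inverse of a homomorphism. Lastly, the step
from $1\in I$ to a single index $k$ is the familiar reason why maximal spectra are
compact.
\end{rem}

\subsection{Limits in logical theories}\label{sec:theories}

Let $\Theta$ be any set of formulas. We denote by $RL_\Theta$ the Lindenbaum-Tarski
algebra of provability from $\Theta$, and we put
$Mod(\Theta)=\{\x\in[0,1]^V\mid f_\theta(\x)=1\text{ for all }\theta\in\Theta\}$.

\begin{cor}\label{cor:theories}
Theorem \ref{teo:main} remains true if $\vdash$ is replaced by $\Theta\vdash$, $RL$ is
replaced by $RL_\Theta$, and all term functions are restricted to $Mod(\Theta)$.
\end{cor}
\begin{proof}
The proof of the theorem uses nothing about $RL$ except (A) and (B). The construction
that gives (A) is the same over $\Theta$. So is the proof of (B), now with
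$\x\in Mod(\Theta)$, since $[\theta]=1$ for all $\theta\in\Theta$. If $Mod(\Theta)$ is
empty, we read $\sup\emptyset$ as $0$.
\end{proof}

\begin{rem}[The margin of error]
In this setting an exact inequality between functions need not be provable, so the
translation used in \cite{DLL} is not available. The standard example is
$\Theta=\{v\to\eta_\delta\mid0<\delta\le1\}$, with $v$ a variable (compare
\cite[Section 1]{BY}). On $Mod(\Theta)$ we have $f_v=f_{\eta_0}=0$. However,
$\Theta\nvdash v\leftrightarrow\eta_0$, because every finite subset of $\Theta$ has a
model in which $v$ is positive. For $\varphi_n=v$ and $\varphi=\eta_0$, condition (iv)
therefore holds, but only with all $r_n<1$. Thus the term $2^{-n}$, which allowed us
to avoid standard completeness in Theorem \ref{teo:main}, cannot be dropped from the
proof of Corollary \ref{cor:theories}.
\end{rem}

\end{document}
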